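\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\OF}{\mathcal{O}^{F}_\Lambda}
\newcommand{\Cc}{\mathcal{C}}
\title{Sofic Shifts and Cuntz--Krieger Algebras: a Block Matrix Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Carlsen's theorem identifying the $C^*$-algebra of a sofic shift with the Cuntz--Krieger algebra of its left Krieger cover. The generators of the first algebra are block matrices, and the generators of the second are their entries.
\end{abstract}

\section{Introduction}

Matsumoto \cite{M97} extended the construction of Cuntz and Krieger \cite{CK} from topological Markov shifts to arbitrary subshifts. The main theorem of Carlsen's preprint \cite{C00} says that sofic shifts give no new algebras: $\Oo_\Lambda\cong\Oo_{B_\Lambda}$, where $B_\Lambda$ is the edge matrix of the left Krieger cover of $\Lambda$. Samuel \cite{Sam} independently obtained a result of this kind. Later treatments of the theorem and its variants use groupoids \cite{M02,BC}, labelled spaces and a gauge-invariant uniqueness theorem \cite{BP}, or $C^*$-correspondences \cite[Proposition 10.2]{KS}.

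The meaning of $\Oo_\Lambda$ needs care. The preprint names the Fock space algebra of \cite{M97}, but works from two quoted properties: a universal property, and a description of a commutative subalgebra by functions on the one-sided shift. The second was later found to fail for the Fock space algebra \cite{CM}, and the journal version of \cite{C00} has an extra hypothesis. The algebra which always has both properties is that of \cite{C08}. We call it $\Oo_\Lambda$ and prove the theorem for every sofic shift. Section 5, which this proof does not need, treats the Fock space algebra. For that algebra the statement is false in general, and we prove it in exactly the cases where it is true.

The isomorphism below is Carlsen's; what is simplified is the proof. One line of computation, equation \eqref{key}, shows that Matsumoto's commutation relation just prescribes which blocks of a matrix vanish. The remaining relations, read block by block, are those of Cuntz and Krieger. Each step is an equivalence, so the two directions are obtained together. This removes the diagonal algebra and its function model, the decomposition of the past classes, the path lifting and the sums over paths (items 2, 3, 6c, 10 and 11 of \cite{C00}). Nothing replaces them: Sections 3 and 4 use only the definitions.

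\section{Preliminaries and notation}

Fix a finite alphabet. Letters are written $a,b$, and $\mu,\nu$ range over all finite words, including the empty word $\varepsilon$. Let $\Lambda$ be a nonempty two-sided subshift, $\Lambda^*$ the set of finite words occurring in it, and $X_\Lambda$ the set of right-infinite sequences occurring in it. Let $\chi_\mu$ be the indicator function of $\{x\in X_\Lambda\mid \mu x\in X_\Lambda\}$, and let $\Cc_\Lambda$ be the $C^*$-algebra of functions on $X_\Lambda$ generated by the $\chi_\mu$. Given elements $S_a$, we write $S_\mu=S_{\mu_1}\cdots S_{\mu_{|\mu|}}$ and $S_\varepsilon=1$.

\begin{definition}\label{def}
$\Oo_\Lambda$ is the universal unital $C^*$-algebra generated by elements $S_a$ such that
\begin{itemize}
\item[a)] $\sum_a S_aS_a^*=1$;
\item[b)] $S_\mu^*S_\mu S_\nu=S_\nu S_{\mu\nu}^*S_{\mu\nu}$ for all $\mu,\nu$;
\item[c)] $\chi_\mu\mapsto S_\mu^*S_\mu$ extends to a unital $*$-homomorphism on $\Cc_\Lambda$.
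\end{itemize}
\end{definition}

By c), each $S_\mu$ is a partial isometry. This is the universal property from which \cite{C00} starts. In \cite[Theorem 7.2]{C08}, b) is stated as the commutation of $S_\mu^*S_\mu$ with $S_\nu S_\nu^*$. Both forms say that the range of $S_\nu$ is invariant under $S_\mu^*S_\mu$.

A \emph{partition} in a unital $C^*$-algebra is a finite family of projections $E_P$ with sum $1$. Such projections are mutually orthogonal. Every element $T$ is the sum of its \emph{blocks} $E_QTE_P$.

\section{Sofic shifts}

The \emph{past} of $x\in X_\Lambda$ is $P(x)=\{\mu\mid \mu x\in X_\Lambda\}$. The shift is sofic precisely when the set $V_\Lambda$ of all pasts is finite \cite{Kr}, and we assume this from now on. For a set of words $P$, put $P/a=\{\mu\mid\mu a\in P\}$. Then $P(x)/a$ is $P(ax)$ if $ax\in X_\Lambda$, and is empty otherwise. Hence, with $V=V_\Lambda$, every $P\in V$ satisfies
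\begin{equation}\label{closed}
\varepsilon\in P,\qquad P/a\in V\ \text{ if }a\in P,\qquad P/a=\emptyset\ \text{ if }a\notin P.
\end{equation}
We need nothing else about pasts, so let $V$ be any finite family of sets of words satisfying \eqref{closed}. The \emph{graph of $V$} has vertex set $V$ and, for each $P\in V$ and each letter $a\in P$, an edge $e=(a,P)$ with label $a$, source $s(e)=P/a$ and range $r(e)=P$. Its edge matrix $B_V$ has entry $1$ at $(e,f)$ if $r(e)=s(f)$, and $0$ otherwise. The graph of $V_\Lambda$ is the \emph{left Krieger cover}, and $B_\Lambda=B_{V_\Lambda}$.

\begin{definition}
For a partition $(E_P)_{P\in V}$ put $A_\mu=\sum_{P\ni\mu}E_P$. Let $\Oo(V)$ be the universal unital $C^*$-algebra generated by such a partition and elements $S_a$ with
\begin{equation}\label{M}
\sum_aS_aS_a^*=1,\qquad A_\mu S_\nu=S_\nu A_{\mu\nu},\qquad S_\mu^*S_\mu=A_\mu\qquad\text{for all }\mu,\nu.
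\end{equation}
\end{definition}

For $V=V_\Lambda$ this restates Definition \ref{def}. Indeed, $\chi_\mu(x)=1_{P(x)}(\mu)$, so the $\chi_\mu$ are functions on the finite set $V_\Lambda$. They separate its points and include $\chi_\varepsilon=1$, so every function on $V_\Lambda$ is a polynomial in them. Thus a unital $*$-homomorphism on $\Cc_\Lambda$ is the same as a partition indexed by $V_\Lambda$. It sends $\chi_\mu$ to $A_\mu$, and the $E_P$ are polynomials in the $A_\mu$. Therefore
\begin{equation}\label{same}
\Oo_\Lambda=\Oo(V_\Lambda).
\end{equation}

\begin{proposition}\label{blocks}
For any partition $(E_P)_{P\in V}$, the relations \eqref{M} are equivalent to the following:
\begin{itemize}
\item[a)] $\sum_aS_aS_a^*=1$;
\item[b)] $E_QS_aE_P=0$ whenever $Q\ne P/a$;
\item[c)] $S_a^*S_a=A_a$ for every letter $a$.
\end{itemize}
\end{proposition}

\begin{proof}
By iteration, the middle relation of \eqref{M} holds for all $\nu$ once it holds for letters. Now
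\begin{equation}\label{key}
E_Q\,(A_\mu S_a-S_aA_{\mu a})\,E_P=\bigl(1_Q(\mu)-1_{P/a}(\mu)\bigr)\,E_QS_aE_P,
\end{equation}
and the scalar on the right vanishes for all $\mu$ exactly when $Q=P/a$. So the middle relation is equivalent to b). Given this, c) implies $S_\mu^*S_\mu=A_\mu$ by induction: \eqref{closed} gives $A_\varepsilon=1$ and $A_{\mu a}\le A_a$, so
\[S_{\mu a}^*S_{\mu a}=S_a^*A_\mu S_a=A_aA_{\mu a}=A_{\mu a}.\]
Conversely, c) is a special case of the last relation of \eqref{M}.
\end{proof}

\begin{example}
The even shift has three pasts, $P(10^\infty)$, $P(010^\infty)$ and $P(0^\infty)$. In this order, b) says that
\[
S_0=\begin{pmatrix}0&*&0\\ *&0&0\\ 0&0&*\end{pmatrix},\qquad
S_1=\begin{pmatrix}*&0&*\\ 0&0&0\\ 0&0&0\end{pmatrix}.
\]
The five stars sit at the five edges of the cover. They will be the Cuntz--Krieger generators.
\end{example}

\section{The isomorphism}

\begin{definition}
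The Cuntz--Krieger algebra $\Oo_B$ of a finite $\{0,1\}$-matrix $B$ is the universal unital $C^*$-algebra generated by partial isometries $t_e$ with $\sum_et_et_e^*=1$ and $t_e^*t_e=\sum_fB(e,f)t_ft_f^*$.
\end{definition}

For $B=B_V$, give the projection $\sum_{s(e)=Q}t_et_e^*$ the name $E_Q$. Then $\Oo_{B_V}$ is universal for a partition $(E_Q)_{Q\in V}$ and elements $t_e$ with
\begin{equation}\label{CKrel}
\sum_{s(e)=Q}t_et_e^*=E_Q,\qquad t_e^*t_e=E_{r(e)}.
\end{equation}

\begin{theorem}\label{main}
For every finite family $V$ satisfying \eqref{closed}, the substitutions
\begin{equation}\label{sub}
t_{(a,P)}=S_aE_P,\qquad S_a=\sum_{P\ni a}t_{(a,P)}
\end{equation}
identify $\Oo(V)$ with $\Oo_{B_V}$. In particular, $\Oo_\Lambda\cong\Oo_{B_\Lambda}$ for every sofic shift $\Lambda$.
\end{theorem}

\begin{proof}
Fix a partition $(E_P)_{P\in V}$ in a unital $C^*$-algebra, and let a), b), c) refer to Proposition \ref{blocks}. The substitutions pass from block matrices to their entries and back. They are thus mutually inverse bijections between the families $(S_a)$ satisfying b) and the families $(t_e)$ with $t_e=E_{s(e)}t_eE_{r(e)}$. Every solution of \eqref{CKrel} is of the latter kind, since it has $t_et_e^*\le E_{s(e)}$ and $t_e^*t_e=E_{r(e)}$.

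For corresponding families,
\[\sum_aS_aS_a^*=\sum_{a,P}(S_aE_P)(S_aE_P)^*=\sum_et_et_e^*.\]
The term $t_et_e^*$ lies in the diagonal block at $s(e)$. So a) is equivalent to the first relation of \eqref{CKrel}. Assume that these hold.

If c) holds and $e=(a,P)$, then $t_e^*t_e=E_PA_aE_P=E_P$, which is the second relation of \eqref{CKrel}. Conversely, that relation makes the $t_et_e^*$ projections. Their sum is $1$, so $t_e^*t_f=0$ for $e\ne f$, and $S_a^*S_a=\sum_{P\ni a}E_P=A_a$, which is c).

Hence \eqref{sub} is an invertible change of generators turning \eqref{M} into \eqref{CKrel}, and the two universal algebras coincide. The last assertion follows from \eqref{same}.
\end{proof}

\section{The Fock space algebra}

On $\ell^2(\Lambda^*)$, let $T_a\delta_w=\delta_{aw}$ if $aw\in\Lambda^*$, and $T_a\delta_w=0$ otherwise. The algebra of \cite{M97}, which we denote by $\OF$, is generated by the images of the $T_a$ modulo the compact operators.

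For $w\in\Lambda^*$ put $P(w)=\{\mu\mid\mu w\in\Lambda^*\}$. This is the union of the $P(x)$ over all $x\in X_\Lambda$ beginning with $w$, so there are finitely many such sets. Let $W_\Lambda$ consist of those which equal $P(w)$ for infinitely many $w$. It satisfies \eqref{closed}, because $P(w)/a$ is $P(aw)$ if $aw\in\Lambda^*$ and is empty otherwise. Moreover $V_\Lambda\subseteq W_\Lambda$: the sets $P(x_1\cdots x_n)$ decrease to $P(x)$, and so equal it for large $n$.

The graph of $W_\Lambda$ and its connection with $\OF$ appear in \cite{BP}. The next proposition is the sofic case of Matsumoto's universal property \cite[Theorem 4.9]{M97}, which \cite{C00} quotes. We include a direct proof, using a variant of Popescu's Poisson kernel \cite{Pop} and the usual F\o lner averaging.

\begin{proposition}\label{fock}
$\OF\cong\Oo(W_\Lambda)$.
\end{proposition}

\begin{proof}
Take the projections onto the subspaces $\ell^2(\{w\mid P(w)=P\})$, $P\in W_\Lambda$. They sum to $1$, and satisfy \eqref{M} with the $T_a$, on all but finitely many basis vectors. This gives a surjection $\Oo(W_\Lambda)\to\OF$. It remains to show that $\|p(S)\|\le\|p(T)+C\|$ for every $*$-polynomial $p$ and every compact $C$.

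Represent $\Oo(W_\Lambda)$ faithfully and unitally on $H$. Choose words $u_P$ with $P(u_P)=P$, and define $J_n\colon H\to\ell^2(\Lambda^*)\otimes H$ by
\[J_n\xi=\sum_{P\in W_\Lambda}\ \sum_{\nu\in P,\ |\nu|=n}\delta_{\nu u_P}\otimes E_PS_\nu^*\xi.\]
Terms with different $(P,\nu)$ are orthogonal. Also $E_PS_\nu^*=0$ for $\nu\notin P$, and $\sum_{|\nu|=n}S_\nu S_\nu^*=1$. So the $J_n$ are isometries with orthogonal ranges. We have $S_b^*S_a=0$ for $b\ne a$, and if $a\nu\in P$ then
\[E_PS_{a\nu}^*S_a=E_PS_\nu^*A_a=E_PA_{a\nu}S_\nu^*=E_PS_\nu^*.\]
Summing over the pairs $(P,\nu)$ with $|\nu|=n$ and $a\nu\in P$, we therefore get
\begin{align*}
(T_a\otimes1)J_n\xi&=\sum\delta_{a\nu u_P}\otimes E_PS_\nu^*\xi=J_{n+1}S_a\xi,\\
(T_a^*\otimes1)J_{n+1}\xi&=\sum\delta_{\nu u_P}\otimes E_PS_{a\nu}^*\xi=J_nS_a^*\xi.
\end{align*}
Thus the isometry $K_N=N^{-1/2}(J_{N+1}+\dots+J_{2N})$ intertwines $S_a$ with $T_a\otimes1$, and $S_a^*$ with $T_a^*\otimes1$, up to errors of norm at most $2N^{-1/2}$. Its range involves only words of length greater than $N$, so $\|(C\otimes1)K_N\|\to0$. Hence
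\[\|p(S)\|=\lim_{N\to\infty}\bigl\|\bigl((p(T)+C)\otimes1\bigr)K_N\bigr\|\le\|p(T)+C\|.\qedhere\]
\end{proof}

\begin{theorem}\label{sharp}
For every sofic shift, $\OF\cong\Oo_{B_{W_\Lambda}}$. This algebra is isomorphic to $\Oo_{B_\Lambda}$ if and only if $W_\Lambda=V_\Lambda$.
\end{theorem}

\begin{proof}
Proposition \ref{fock} and Theorem \ref{main} give everything except ``only if''. Call $U\subseteq W_\Lambda$ \emph{stable} if $U=\{P/a\mid P\in U,\ a\in P\}$. Deleting first letters shows that $V_\Lambda$ is stable and, with the pigeonhole principle, that $W_\Lambda$ is stable. So in both graphs every vertex emits an edge, and \eqref{CKrel} defines their graph algebras.

By \cite[Theorem 4.1]{BPRS}, the ideals of such an algebra which are invariant under the gauge action $t_e\mapsto zt_e$, $|z|=1$, correspond bijectively to the saturated hereditary sets of vertices, each ideal being generated by the corresponding $E_P$. These sets are exactly the complements of the stable sets of vertices. Conversely, an ideal generated by projections is gauge-invariant, because homotopic projections are unitarily equivalent. So the number of stable sets of vertices equals the number of ideals generated by projections, which is an isomorphism invariant. If $V_\Lambda\subsetneq W_\Lambda$, this finite number is strictly larger for $W_\Lambda$.
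\end{proof}

Carlsen and Matsumoto \cite{CM} found the first shift for which the constructions differ. Here is one that is quick to check.

\begin{example}
Let $\Lambda^*$ consist of the subwords of the words $b^i0^j1b^k$, where $b\in\{0,2,3\}$ and $i,j,k\ge0$. This language is regular and its words extend in both directions, so it defines a sofic shift. For every $n\ge1$ the set $P(0^n1)$ consists of the words $b^i0^j$. It thus belongs to $W_\Lambda$, and it contains $2$ and $3$ but not $1$.

Suppose that $2,3\in P(x)$. No word of $\Lambda^*$ contains both letters, so $x$ contains neither. In $2x$ a $1$ would have to be followed by $2$, so $x=0^\infty$. But then $1\in P(x)$. Hence $W_\Lambda\ne V_\Lambda$, and $\OF\not\cong\Oo_{B_\Lambda}$.
\end{example}

\begin{remark}
A third algebra, studied in \cite{CM}, is generated by the operators $\delta_x\mapsto\delta_{ax}$ on $\ell^2(X_\Lambda)$, where $\delta_{ax}=0$ if $ax\notin X_\Lambda$. These satisfy \eqref{M} for $V_\Lambda$, with $E_P\neq0$ the projection onto $\ell^2(\{x\mid P(x)=P\})$. Matsumoto's condition (I) says here that each past is shared by at least two points. Since $x$ labels an infinite path starting at $P(x)$, every cycle of the cover then has an exit. For such a graph, a representation with all $E_P\ne0$ is faithful \cite[Theorem 3.1]{BPRS}. So under condition (I), Theorem \ref{main} identifies this algebra with $\Oo_{B_\Lambda}$ as well.
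\end{remark}

\end{document}
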